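\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Perfect confinement and exact cloaking of electromagnetic waves due to chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that chirality makes possible two effects that no smooth achiral medium can produce. In a smooth achiral medium, a time-harmonic electromagnetic wave that vanishes in an open set vanishes everywhere. We prove that this unique continuation principle can fail in the presence of an arbitrarily weak anisotropic chirality, although the medium is infinitely differentiable, lossless, reciprocal and positive definite. First, we construct a bounded body, uniformly as close to the vacuum as we wish, that supports a compactly supported mode at a prescribed frequency. The scattering problem then loses uniqueness, and periodic copies of the body form a smooth photonic crystal with an exactly flat band. Second, for any prescribed incident wave, we construct a smooth shell that does not scatter this wave and keeps it out of a prescribed ball. Every object in the ball is hidden exactly, and no singular or negative material parameter is used. Both effects come from a branch point in the decay rate of evanescent waves, which is created by the chirality.
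\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35Q61, 35B60, 35P25, 78A48.

\medskip
\noindent\textbf{Keywords.} Chiral materials, bianisotropic media, unique continuation, bound states in the continuum, flat bands, cloaking.

\section{Introduction}

In a chiral material, an electric field induces a magnetic moment and a magnetic field induces an electric moment. This coupling is a resource for the design of metamaterials. Pendry \cite{Pendry} predicted that a single resonance in a chiral medium leads to negative refraction. Ammari, Wu and Yu \cite{AWY} derived an effective medium theory in which plasmonic particles of one type, placed in a chiral host, make both the permittivity and the permeability negative. Negative parameters can also be obtained from achiral building blocks, at the price of a more complicated design \cite{Milton}. This raises a basic question: what can a chiral medium do that no achiral medium can?

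Achiral media obey a strong restriction. If the permittivity and the permeability are real, symmetric, positive definite and Lipschitz continuous in a connected open set, then a time-harmonic solution of Maxwell's equations that vanishes in an open subset vanishes identically. This unique continuation principle goes back to Leis \cite{Leis}; see \cite{EY,NW} for $C^1$ and Lipschitz coefficients. Together with Rellich's lemma, it gives uniqueness for the scattering problem and shows that a bounded body cannot store light forever. It also shows that no shell can keep a wave out of a region completely.

The known ways around these obstructions give up the regularity or the nondegeneracy of the material. Bound states in bounded open structures use parameters that are zero or infinite \cite{Hsu,Silveirinha}. Exact transformation cloaks are singular at their inner surface \cite{PSS,GKLU}, and their regularizations are approximate \cite{AKLLY}. Demchenko \cite{Demchenko} showed that unique continuation can fail for Maxwell's equations with H\"older continuous coefficients.

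For isotropic chiral media, scattering theory is developed in \cite{AN}. Aligned resonators lead instead to tensorial coupling coefficients; see \cite{SSTS}, and \cite{CGS} for a recent formal derivation. Well-posedness of the effective equations is needed to justify such models, and it is taken as an assumption in \cite{AWY}. To the best of our knowledge, it was not known whether unique continuation holds for smooth anisotropic chiral media.

We prove that it does not, and that its failure can be controlled. All the media that we construct are $C^\infty$, lossless, reciprocal and positive definite, and they coincide with the vacuum outside a bounded set. Theorem \ref{thm:trap} gives such a medium, arbitrarily close to the vacuum in the uniform norm, with a compactly supported mode at a prescribed frequency. Corollary \ref{cor:flat} deduces nonuniqueness for the scattering problem and the existence of flat bands. Theorem \ref{thm:cloak} shows that every solution of the vacuum equations, a plane wave for instance, can be switched off inside a ball without being changed outside a slightly larger ball. The chirality needed for this is arbitrarily weak. Anisotropy is essential: unique continuation holds in the isotropic setting of \cite{AWY}, including its double-negative regime (Proposition \ref{prop:ucp}).

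Our method builds on the construction by Pli\'s \cite{Plis} of a smooth fourth-order elliptic equation without unique continuation; see also \cite[Section 13.6]{Hor2}. There, a solution is passed from one mode to the next, with frequencies tending to infinity near a multiple characteristic root. Related constructions for second-order equations with H\"older coefficients are due to Miller \cite{Miller} and Filonov \cite{Filonov}, who obtained a compactly supported solution. Two further ingredients are needed here. One is an explicit, weakly chiral medium whose decay rates have a square-root branch point. The other is a correction procedure that keeps the medium lossless and reciprocal while a complex field is cut off. In the cloak, an evanescent wave carries the incident power around the hidden region. Auxiliary evanescent waves are used for a similar purpose in metasurface design \cite{EE}.

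Section \ref{sec:prelim} fixes the equations and the notation. Section \ref{sec:cascade} constructs a wave that dies out at a finite depth. Section \ref{sec:main} derives confinement and cloaking from it. Appendix \ref{app:modes} contains the explicit computation of the modes near the branch point, and Appendix \ref{app:ucp} treats isotropic chirality.

\section{Electromagnetic waves in an anisotropic chiral material}\label{sec:prelim}

\subsection{Constitutive relations and Bohren decomposition}

We consider Maxwell's equations at a frequency $\omega>0$,
\begin{equation}\label{maxwell}
\nabla\times E=i\omega B,\quad \nabla\times H=-i\omega D,\qquad
D=\epsilon E+i\kappa H,\quad B=\mu H-i\kappa^\top E .
\end{equation}
By a \emph{medium} we mean three real $3\times3$ matrices $\epsilon,\mu,\kappa$, which are $C^\infty$ functions of the position, such that
$$
M=\begin{pmatrix}\epsilon&\kappa\\ \kappa^\top&\mu\end{pmatrix}
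$$
is symmetric and positive definite. Then \eqref{maxwell} is a lossless reciprocal constitutive law \cite{SSTS}. We call $\kappa$ the chirality tensor, and we call the medium achiral if $\kappa=0$. The vacuum is $M=I$.

The Drude--Born--Fedorov host of \cite{AWY} is the isotropic case
$$
(\epsilon,\mu,\kappa)=(1-k_m^2\beta_m^2)^{-1}\big(\epsilon_m,\ \mu_m,\ \omega\epsilon_m\mu_m\beta_m\big),\qquad k_m=\omega\sqrt{\epsilon_m\mu_m}.
$$
The positivity of $M$ is then the condition $k_m\beta_m<1$ imposed there.

We use the Bohren variables $U=(U_+,U_-)=(E+iH,\,E-iH)\in\C^6$. With
$$
\cD U=(\nabla\times U_+,\,-\nabla\times U_-),
$$
the system \eqref{maxwell} becomes $\cD U=\omega AU$, where
\begin{equation}\label{defA}
A=\frac12\begin{pmatrix}\epsilon+\mu+\kappa+\kappa^\top&\epsilon-\mu-\kappa+\kappa^\top\\ \epsilon-\mu+\kappa-\kappa^\top&\epsilon+\mu-\kappa-\kappa^\top\end{pmatrix}.
\end{equation}
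The matrix $A$ is conjugate to $M$ by a constant orthogonal matrix. Hence every smooth, real, symmetric, positive definite $6\times6$ matrix $A$ is a medium, and $|A-I|=|M-I|$ in the operator norm. After a dilation of space we may assume that $\omega=1$, and we do so in all proofs:
\begin{equation}\label{main}
\cD U=AU .
\end{equation}
Since this equation is real, $\re U$ and $\im U$ are solutions whenever $U$ is.

We say that \emph{the chirality is at most $\eta$} if, at every point,
\begin{equation}\label{weak}
2|e\cdot\kappa h|\le\eta\,(e\cdot\epsilon e+h\cdot\mu h)\qquad\mbox{for all } e,h\in\R^3 .
\end{equation}
This condition is preserved by convex combinations of media. For $\eta\le1$ it follows from $|A-I|\le\eta/2$.

\subsection{Energy flux and changes of variables}

The dot product is bilinear throughout. Set
$$
S(U)=\re U_+\times\im U_+-\re U_-\times\im U_- .
$$
This is $2\re(E\times\overline H)$, a multiple of the time-averaged Poynting vector. Every smooth field satisfies
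\begin{equation}\label{poynting}
\nabla\cdot S(U)=-\im(\overline U\cdot\cD U).
\end{equation}
In particular, $S(U)$ is divergence free if $U$ solves \eqref{main}.

Let $\Phi$ be an orientation-preserving diffeomorphism. Replace $U_\pm$ by $(D\Phi^{-\top}U_\pm)\circ\Phi^{-1}$, and replace each $3\times3$ block $a$ of $A$ by $(D\Phi\,a\,D\Phi^\top/\det D\Phi)\circ\Phi^{-1}$. This operation is called the \emph{push-forward}. It preserves equation \eqref{main}, the class of media, condition \eqref{weak}, and the flux of $S$ through surfaces.

We will work on a cylinder $\R\times\T$, where $\T=(\R/2\pi r_1\Z)\times(\R/2\pi r_2\Z)$. The coordinates $(t,y_1,y_2)$ and the frame $(e_t,e_1,e_2)$ are positively oriented. To return to $\R^3$, we use the map
\begin{equation}\label{torus}
\Phi(t,y)=\Big(\varrho\cos\frac{y_2}{r_2},\ \pm\varrho\sin\frac{y_2}{r_2},\ (r_1-t)\sin\frac{y_1}{r_1}\Big),
\qquad \varrho=r_2+(r_1-t)\cos\frac{y_1}{r_1},
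\end{equation}
with the sign that preserves the orientation. For $0<r_1-t<r_2$, it is a diffeomorphism onto a solid torus minus its core circle, and $t$ increases towards the core. Moreover,
\begin{equation}\label{jac}
D\Phi=O\,\diag(1,\ 1-t/r_1,\ \varrho/r_2),\qquad O=O(y)\in SO(3).
\end{equation}
Thus $\Phi$ is almost an isometry where $|t|\ll r_1\ll r_2$.

\subsection{Evanescent modes}

Suppose that $A$ depends only on $t$. A \emph{mode} with wave vector $\xi$ is a solution of \eqref{main} of the form $U(t)e^{i\xi\cdot y}$, where $\xi\ne0$ belongs to the dual lattice of $\T$. The \emph{flux} of a field at depth $t$ is the mean of $S\cdot e_t$ over $\{t\}\times\T$. For a mode it does not depend on $t$.

Let $u(t)=\exp(-\int^t\sigma)$, where $\sigma$ is real and smooth. Let $p=(p_+,p_-)\in\R^2$ be a unit vector, and let $\lambda>1$ be such that $\lambda e_1$ is in the dual lattice. Define
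\begin{equation}\label{defW}
W_{\lambda,p}[\sigma]=\big(p_+(i\lambda,\sigma,1),\ p_-(i\lambda,\sigma,-1)\big)\,u(t)\,e^{i\lambda y_1}.
\end{equation}
The curl of $(v_0,v_1,v_2)(t)e^{i\lambda y_1}$ is $(i\lambda v_2,-v_2',v_1'-i\lambda v_0)e^{i\lambda y_1}$. It follows that $W_{\lambda,p}[\sigma]$ is a zero-flux mode of the achiral medium
\begin{equation}\label{defn}
\epsilon=\mu=\diag(1,1,n),\qquad n=\lambda^2-\sigma^2+\sigma',
\end{equation}
provided that $n>0$. If one of $p_\pm$ vanishes, the corresponding diagonal block of $A$ can be changed freely. With $s=s(\lambda)=\sqrt{\lambda^2-1}$, the constant choices $\sigma=s$ and $\sigma=-s$ give the decaying and the growing modes of the vacuum.

We call $v\in\C^3$ \emph{elliptic} if $\re v$ and $\im v$ are linearly independent. We set
$$
\cN=\{U\in\C^6:\ q_+U_++q_-U_-\mbox{ is elliptic for some }q\in\R^2\}.
$$
This set is open, and it is invariant under multiplication by nonzero complex numbers. The fields \eqref{defW} take their values in $\cN$.

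\section{Construction of a wave that dies out at a finite depth}\label{sec:cascade}

We first explain how a small error in \eqref{main} can be absorbed into the medium. This allows us to hand a solution over from one mode to a mode that decays more slowly. We then use the chirality to carry out infinitely many such exchanges within a finite depth.

\subsection{Recovering the medium from the field}

\begin{lemma}\label{lem:alg}
Let $\cK\subset\cN$ be compact. There are $c>0$ and two smooth maps with the following properties, where $\rho>0$ is arbitrary.
\begin{itemize}
\item[(i)] The vector $\Psi(U,V)\in\C^6$ is defined for $U$ in a conic neighborhood of $\cK$ and $V\in\R^3$ with $|V|\le c|U|^2$. It satisfies
$$
S(U+\Psi(U,V))=S(U)+V,\qquad \Psi(U,0)=0,\qquad \Psi(\rho U,\rho^2V)=\rho\Psi(U,V).
$$
\item[(ii)] The real symmetric $6\times6$ matrix $\Gamma(U,R)$ is defined for $U\in\cN$ and $R\in\C^6$. It is real linear in $R$, it satisfies $\Gamma(\rho U,\rho R)=\Gamma(U,R)$, and
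$$
\Gamma(U,R)\,U=R\qquad\mbox{whenever }\im(\overline U\cdot R)=0 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The range of the real differential $dS_U$ contains the plane orthogonal to each nonzero vector among $\re U_\pm$ and $\im U_\pm$. For $U\in\cN$, two of these vectors are independent, so $dS_U$ is onto. Since $S$ is quadratic, we can take $\Psi=dS_U^\top z$, where $z\in\R^3$ is the small solution of
$$
dS_U\,dS_U^\top z+S(dS_U^\top z)=V
$$
given by the implicit function theorem.

(ii) Let $X=[\re U,\im U]$ and $Y=[\re R,\im R]$, which are real $6\times2$ matrices. The first has rank two, so we can set $X^+=(X^\top X)^{-1}X^\top$ and
$$
\Gamma=YX^++(YX^+)^\top-\tfrac12(X^+)^\top(X^\top Y+Y^\top X)X^+ .
$$
The condition $\im(\overline U\cdot R)=0$ says that $X^\top Y$ is symmetric, and then $\Gamma X=Y$.
\end{proof}

Let $A$ be a medium, and let $G$ be a smooth field with residual $R=\cD G-AG$. Suppose that a real vector field $V$ satisfies
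\begin{equation}\label{divV}
\nabla\cdot V=h,\qquad h:=\im(\overline G\cdot R)=-\nabla\cdot S(G).
\end{equation}
Whenever Lemma \ref{lem:alg} applies, we put
\begin{equation}\label{repair}
U=G+\Psi(G,V),\qquad \widetilde A=A+\Gamma(U,\cD U-AU).
\end{equation}
Then $\nabla\cdot S(U)=0$, and \eqref{poynting} gives $\im(\overline U\cdot(\cD U-AU))=0$. Therefore
$$
\cD U=\widetilde AU
$$
holds exactly, with $\widetilde A$ real and symmetric. On open sets where $R$ and $V$ vanish, we have $U=G$ and $\widetilde A=A$.

The estimates for \eqref{repair} follow from homogeneity. Suppose that $G/w$ lies in a fixed compact subset of $\cN$ for some $w>0$, and that $|V|/w^2$ is small. A derivative of $\Psi$ of order $i$ in $U$ and order $j$ in $V$ is then $O(w^{1-i-2j})$ if $j\ge1$, and $O(|V|w^{-1-i})$ if $j=0$. In particular,
\begin{equation}\label{C1}
|\Psi|\le C\frac{|V|}{w},\qquad
|\nabla\Psi|\le C\Big(\frac{|\nabla V|}{w}+\frac{|V||\nabla G|}{w^2}\Big),\qquad
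|\widetilde A-A|\le C\,\frac{|R+\cD\Psi-A\Psi|}{w},
\end{equation}
where $\Psi$ stands for $\Psi(G,V)$.

To solve \eqref{divV}, we use the operator $\nabla_y\Delta_y^{-1}$ on functions with zero mean on $\T$. It is a convolution with an integrable kernel. Hence it is bounded on $L^\infty(\T)$, and it commutes with all derivatives in $t$ and $y$.

\subsection{Exchange of two modes}

\begin{lemma}\label{lem:exchange}
Fix $\T$, a compact set $\cK\subset\cN$ and constants $K_0,K_1,\dots$. There are $c>0$ and constants $C_\alpha$ with the following property. Let $\Lambda\ge1$ and $0<\vartheta\le c/\Lambda$. Let $J$ be a compact interval of length at least $1/\Lambda$, with first and last quarters $J_-$ and $J_+$. Let $A(t)$ be a medium on $J$ with $|\p_t^kA|\le K_k$. Let $U^0,U^1$ be zero-flux modes of $A$ with different wave vectors, and let $w_0(t),w_1(t)>0$ satisfy
\begin{gather*}
|\p^\alpha U^i|\le K_{|\alpha|}\Lambda^{|\alpha|}w_i\quad\mbox{on }J,\qquad i=0,1,\\
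U^0/w_0\in\cK\mbox{ and }w_1\le\vartheta w_0\mbox{ on }J_-,\qquad
U^1/w_1\in\cK\mbox{ and }w_0\le\vartheta w_1\mbox{ on }J_+ .
\end{gather*}
Then there are a smooth real symmetric matrix $\widetilde A$ and a smooth solution of $\cD U=\widetilde AU$ on $J\times\T$ such that $(\widetilde A,U)=(A,U^0)$ near the left end of $J$, $(\widetilde A,U)=(A,U^1)$ near the right end, and
\begin{equation}\label{exch}
|\p^\alpha(\widetilde A-A)|\le C_\alpha\vartheta\Lambda^{|\alpha|+2},\qquad
|\p^\alpha U|\le C_\alpha\Lambda^{|\alpha|}(w_0+w_1).
\end{equation}
\end{lemma}

\begin{proof}
Between $J_-$ and $J_+$ we take the exact solution $U^0+U^1$. On $J_-$ we set $G=U^0+\chi(t)U^1$, where $\chi$ goes from $0$ to $1$ in the interior of $J_-$ and $|\p_t^k\chi|\le C_k\Lambda^k$. The residual $R=\chi'\,(e_t\times U^1_+,-e_t\times U^1_-)$ and the function $h$ in \eqref{divV} satisfy
$$
|\p^\alpha R|\le C_\alpha\vartheta\Lambda^{|\alpha|+1}w_0,\qquad |\p^\alpha h|\le C_\alpha\vartheta\Lambda^{|\alpha|+1}w_0^2 .
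$$
The flux of $G$ vanishes at every depth, because both modes have zero flux and their wave vectors differ. Hence $h$ has zero mean on each torus. The field $V=\nabla_y\Delta_y^{-1}h$ solves \eqref{divV}, vanishes for $t$ outside the support of $\chi'$, and obeys the same bounds as $h$.

If $c$ is small, then $G/w_0$ is close to $\cK$ and $|V|/w_0^2$ is small, so \eqref{repair} applies. The chain rule gives $|\p^\alpha\Psi|\le C_\alpha\vartheta\Lambda^{|\alpha|+1}w_0$. Consequently,
$$
|\p^\alpha(R+\cD\Psi-A\Psi)|\le C_\alpha\vartheta\Lambda^{|\alpha|+2}w_0,
$$
and \eqref{exch} follows from the homogeneity of $\Gamma$. On $J_+$ we argue in the same way, with the roles of the two modes reversed.
\end{proof}

\subsection{A chiral medium with a branch point}

For $0<\gamma\le1/8$ and $0\le t\le\gamma$, consider the medium
\begin{equation}\label{Astar}
A_*(t)=\begin{pmatrix}\diag\big(1,(1+t)^2,(1+t)^2\big)&\gamma Q\\ \gamma Q&\diag\big(1,(1-t)^2,(1-t)^2\big)\end{pmatrix},
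\qquad Q=e_t\otimes e_1+e_1\otimes e_t .
\end{equation}
It satisfies $|A_*-I|\le4\gamma$. By \eqref{defA}, it has the uniaxial chirality $\kappa=\diag(0,2t,2t)$, and $\epsilon-\mu=2\gamma Q$. For large $\lambda=|\xi|$, the local decay rates of its modes are approximately
\begin{equation}\label{rates}
\lambda\Big(\pm\sqrt{1-\nu^2}\pm\sqrt{t^2-\nu^2}\Big),\qquad \nu=\gamma\,\xi_1/|\xi| .
\end{equation}
They have a branch point at the depth $t=|\nu|$, which can be moved by rotating $\xi$. The next lemma, proved in Appendix \ref{app:modes}, gives an exact mode that follows the largest rate just beyond this point.

\begin{lemma}\label{lem:fast}
Fix $\gamma$. There are a compact set $\cK\subset\cN$ and constants $K_k$ such that the following holds for all sufficiently large $\lambda=|\xi|$. Suppose that $\gamma/4\le\nu\le\gamma/2$ and $\lambda^{-1/4}\le\delta\le\gamma/12$. On the interval $[\nu+\delta/2,\,\nu+3\delta]$ there are a zero-flux mode $U$ of $A_*$ with wave vector $\xi$ and a function $w(t)>0$ such that $U/w\in\cK$, $|\p^\alpha U|\le K_{|\alpha|}\lambda^{|\alpha|}w$, and
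\begin{equation}\label{logw}
-\frac{w'}{w}=\lambda\Big(\sqrt{1-\nu^2}+\sqrt{t^2-\nu^2}\Big)+O(\delta^{-1}).
\end{equation}
The constant in the remainder depends only on $\gamma$.
\end{lemma}

Over a depth of order $\delta$, this decay rate increases by a relative amount of order $\sqrt\delta$. We can therefore pass to a mode with a slightly larger wave vector that, for the moment, decays more slowly. Since $\sum\delta_j$ can converge while $\sum\sqrt{\delta_j}$ diverges, the wave vector can reach infinity within a finite depth.

\subsection{The cascade}

\begin{prop}\label{prop:stop}
Fix $\T$ and $0<\eta\le1/2$. There is $\lambda_{\min}$ with the following property. Let $\lambda\ge\lambda_{\min}$ be such that $\lambda e_1$ is in the dual lattice, and let $p\in\R^2$ be a unit vector. Then there are a medium $A$ on $\R\times\T$, a smooth solution $U$ of \eqref{main}, and $T>0$ such that $|A-I|\le\eta$, $A=I$ for $|t|\ge T$, and
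$$
U=W_{\lambda,p}[s(\lambda)]\quad\mbox{for }t\le-T,\qquad U=0\quad\mbox{for }t\ge T .
$$
\end{prop}

\begin{proof}
Take $\gamma=\eta/8$ and $A_0=I+\chi(t)(A_*-I)$, where $\chi\in C_c^\infty((0,\gamma))$, $0\le\chi\le1$, and $\chi=1$ on $[\gamma/4,3\gamma/4]$. Then $|A_0-I|\le\eta/2$.

\medskip\noindent\emph{Step 1: the modes.} For large $j$, set
$$
t_j=\frac\gamma2-j^{-1/2},\qquad \delta_j=t_{j+1}-t_j\sim\frac12j^{-3/2},\qquad
J_j=\Big[t_j-\frac{\delta_j}{10},\ t_j+\frac{\delta_j}{10}\Big].
$$
The intervals $J_j$ are disjoint. Choose a unit vector in $\R^2$ with first component $(t_j-\delta_j)/\gamma$, multiply it by $\exp(j^{1/5})$, and let $\xi_j$ be a nearest point of the dual lattice. The corresponding parameters in Lemma \ref{lem:fast} satisfy
\begin{equation}\label{params}
\lambda_j=\exp(j^{1/5})+O(1),\qquad \nu_j=t_j-\delta_j+o(\delta_j),\qquad
\frac{\lambda_j}{\lambda_{j-1}}=1+O(j^{-4/5})=1+o(\sqrt{\delta_j}).
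\end{equation}
For large $j$ the $\lambda_j$ are strictly increasing, so the $\xi_j$ are distinct. Lemma \ref{lem:fast}, with $\delta=\delta_j$, gives a mode $U_j$ and a weight $w_j$ on an interval that contains $J_j\cup J_{j+1}$. We multiply these pairs successively by positive constants so that $w_j(t_j)=w_{j-1}(t_j)$.

\medskip\noindent\emph{Step 2: the exchanges.} On $J_j$ we have
$$
t-\nu_{j-1}\ge(1.9-o(1))\,\delta_j,\qquad t-\nu_j\le(1.1+o(1))\,\delta_j,
$$
while $t+\nu_{j-1}$ and $t+\nu_j$ tend to $\gamma$. Hence, for some $c>0$ independent of $j$,
$$
\sqrt{t^2-\nu_{j-1}^2}-\sqrt{t^2-\nu_j^2}\ge c\sqrt{\delta_j}\qquad\mbox{on }J_j .
$$
The terms $\sqrt{1-\nu_{j-1}^2}$ and $\sqrt{1-\nu_j^2}$ differ by $O(\delta_j)$. With a smaller $c$, \eqref{logw} and \eqref{params} now give
\begin{equation}\label{gap}
\frac{d}{dt}\log\frac{w_j}{w_{j-1}}\ge c\,\lambda_j\sqrt{\delta_j}\qquad\mbox{on }J_j .
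\end{equation}
Thus Lemma \ref{lem:exchange} applies on $J_j$ for all large $j$, with constants independent of $j$, and with
$$
U^0=U_{j-1},\qquad U^1=U_j,\qquad\Lambda=\lambda_j,\qquad\vartheta=\vartheta_j=\exp\big(-c\lambda_j\delta_j^{3/2}/20\big).
$$
Since $\delta_j^{-1}$ is of order $(\log\lambda_j)^{15/2}$, we have $\vartheta_j\lambda_j^k\to0$ for every $k$.

Fix a large $j_0$. Perform these exchanges for all $j>j_0$, and use $(A_0,U_j)$ between $J_j$ and $J_{j+1}$. This defines $A$ and $U$ for $t_{j_0}\le t<\gamma/2$. By \eqref{exch}, every derivative of $A-A_0$ tends to zero uniformly as $t\to\gamma/2$. Moreover, $|A-A_0|\le\eta/2$ if $j_0$ is large enough.

By \eqref{logw}, $w_j'/w_j\le-\lambda_j/2$. Together with \eqref{gap} and the normalization, this shows that the weights in use between the left ends of $J_j$ and $J_{j+1}$ are at most $C\exp(-\lambda_j\delta_j/4)$. Thus every derivative of $U$ also tends to zero uniformly as $t\to\gamma/2$. We obtain a smooth medium and a smooth solution by setting $A=A_0$ and $U=0$ for $t\ge\gamma/2$.

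\medskip\noindent\emph{Step 3: the entrance.} Extend $U_{j_0}$ to all $t\le t_{j_0}$ as a mode of $A_0$, using the ordinary differential equation \eqref{ode}. It is nowhere zero, and its flux is zero. For $t<0$ the medium is the vacuum.

In the frame of Appendix \ref{app:modes}, the two halves of a vacuum mode satisfy $v_0=\pm i|\xi|v_2$ and $v_1=\mp v_2'$. Hence $v_2$ cannot vanish on an interval for both signs, and the corresponding half is elliptic wherever $v_2\ne0$. We can therefore fix a compact interval $J\subset(-\infty,0)$, with midpoint $\tau$, on which $U_{j_0}\in\cN$.

Let $s=s(\lambda)$. Apply Lemma \ref{lem:exchange} on $J$ with
\begin{gather*}
U^0=\lambda^{-1}W_{\lambda,p}[s],\qquad w_0=u=e^{-s(t-\tau)},\qquad U^1=U_{j_0},\qquad w_1=1,\\
\Lambda=\lambda,\qquad\vartheta=e^{-s|J|/4}.
\end{gather*}
As $\lambda\to\infty$, we have $U^0/w_0=e^{i\lambda y_1}\,p\otimes(i,1,0)+O(\lambda^{-1})$, where $p\otimes v=(p_+v,p_-v)$. The hypotheses of the lemma therefore hold uniformly in $\lambda$ and $p$, and the change of the medium tends to zero. Multiplying the solution by a constant completes the proof.
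\end{proof}

\section{Perfect confinement and exact cloaking}\label{sec:main}

We now combine Proposition \ref{prop:stop} with the explicit modes \eqref{defW}. A translate in $t$ of a vacuum mode is a constant multiple of the same mode. Pieces that end and begin with the same vacuum mode can therefore be concatenated.

\subsection{Compactly supported modes}

\begin{theorem}{\rm(Perfect confinement)}\label{thm:trap}
Let $\omega>0$ and $\eta>0$. There is a medium in $\R^3$ such that $M-I$ has compact support, $|M-I|\le\eta$ everywhere, and \eqref{maxwell} has a nonzero solution $(E,H)\in C_c^\infty(\R^3;\C^6)$.
\end{theorem}

\begin{proof}
We may assume that $\eta\le1/2$, and it suffices to obtain the bound $2\eta$. Let $\lambda^*\ge2$ be an integer to which Proposition \ref{prop:stop} applies on $(\R/2\pi\Z)^2$. Set $\lambda_k=1+k/N$ for $0\le k\le N(\lambda^*-1)$, where the integer $N$ is so large that
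$$
\lambda_{k+1}^2-\lambda_k^2<\eta/2\qquad\mbox{for all }k .
$$
Write $s_k=s(\lambda_k)$. We work on $\T=(\R/2\pi N\Z)^2$.

\medskip\noindent\emph{Step 1: a guiding layer.} Start with $W_{\lambda_1,(1,0)}[\sigma]$, where $\sigma$ is odd, $0\le\sigma'\le\eta/2$, and $\sigma=s_1$ for large $t$. Since $s_1^2<\eta/2$, the medium \eqref{defn} satisfies $0\le n-1\le\eta$. For large $t$, the medium is the vacuum and the solution is a decaying mode.

\medskip\noindent\emph{Step 2: raising the wave vector.} Suppose that the solution constructed so far ends with the decaying vacuum mode of parameters $\lambda_k$ and $p=(1,0)$. Continue it as $W_{\lambda_k,(1,0)}[\sigma]$, where $\sigma$ increases from $s_k$ to $\bar\sigma=(s_k^2+\eta/2)^{1/2}$ with $0\le\sigma'\le\eta/2$. Use $\diag(1,1,n)$ as the upper diagonal block of $A$, keep $I$ as the lower one, and keep zero off-diagonal blocks. Then $|A-I|\le\eta/2$.

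The vacuum mode with parameters $\lambda_{k+1}$ and $p=(0,1)$ is also a mode of this medium. Its decay rate $s_{k+1}$ is smaller than $\bar\sigma$. Apply Lemma \ref{lem:exchange} to these two modes on a long interval $J$ where $\sigma=\bar\sigma$, with $\Lambda=1$ and with exponential weights that agree at the midpoint. Since $\vartheta=\exp(-(\bar\sigma-s_{k+1})|J|/4)$ tends to zero as $|J|\to\infty$, the change of the medium is at most $\eta/2$ for $|J|$ large. After the exchange, $U_+=0$, so we can return the upper block to $I$.

The same step works with the two blocks interchanged. After finitely many steps we reach $\lambda^*$, and we append the solution given by Proposition \ref{prop:stop}. This defines $A$ and $U$ for $t\ge0$, with $U=0$ for large $t$.

\medskip\noindent\emph{Step 3: closing up.} The rotation $(t,y_1,y_2)\mapsto(-t,y_1,-y_2)$ preserves the medium of Step 1 and changes the sign of the mode of Step 1. For $t\le0$ we can therefore use the rotated medium and minus the rotated solution. We obtain a medium with $|A-I|\le\eta$ and a nonzero smooth solution supported in $[-T,T]\times\T$, for some $T$.

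Choose multiples $r_1,r_2$ of $N$ with $T\ll r_1\ll r_2$, and regard $A$ and $U$ as periodic with periods $2\pi r_1$ and $2\pi r_2$. Push them forward by \eqref{torus} for $|t|<T+1$. By \eqref{jac}, the new medium differs from $I$ by at most $\eta+C((T+1)/r_1+r_1/r_2)\le2\eta$. Extend the solution by zero. Outside its support the medium is arbitrary, so a cutoff joins it to the vacuum.
\end{proof}

\begin{cor}\label{cor:flat}
Let $\omega>0$ and $\eta>0$.
\begin{itemize}
\item[(i)] For the medium of Theorem \ref{thm:trap}, the scattering problem at frequency $\omega$, with the Silver--M\"uller radiation condition, does not have a unique solution. The number $\omega$ is an eigenvalue embedded in the essential spectrum of the Maxwell operator $A^{-1}\cD$, which is self-adjoint in $L^2(\R^3,A\,dx)$.
\item[(ii)] There is a periodic medium with $|M-I|\le\eta$ for which $\omega$ is an eigenvalue of infinite multiplicity of the Maxwell operator, and a Bloch frequency for every quasi-momentum.
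\end{itemize}
\end{cor}

\begin{proof}
(i) A compactly supported solution satisfies the radiation condition and is square integrable. The essential spectrum is $\R$, since vacuum wave packets far from the body form Weyl sequences.

(ii) Repeat the medium along a cubic lattice $\mathcal L$ so coarse that the copies are disjoint. The translates $U(\cdot-a)$, $a\in\mathcal L$, are eigenfunctions with disjoint supports. For each $k\in\R^3$, the sum $\sum_a e^{ik\cdot a}U(\cdot-a)$ is a nonzero Bloch mode.
\end{proof}

\begin{rmk}
For smooth isotropic achiral periodic media, Morame \cite{Morame} proved that the spectrum is absolutely continuous away from zero; see \cite{Kuchment} for the general problem. Corollary \ref{cor:flat} shows that this property does not extend to smooth chiral media, however small the contrast.
\end{rmk}

\subsection{Exact cloaking of a prescribed wave}

The correction \eqref{repair} requires a field with values in $\cN$. The next lemma shows that this is no real restriction on the incident wave.

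\begin{lemma}\label{lem:dich}
Let $U$ solve $\cD U=U$ in a ball. Then either $U(x_0)\in\cN$ at some point $x_0$, or $U$ is a complex constant times a real field.
\end{lemma}

\begin{proof}
The field $U$ is real analytic. Suppose that it never lies in $\cN$. Near a point where $U_+\ne0$, we can write $U_+=e^{i\theta}X$ with $X$ and $\theta$ real and smooth. The equation gives $\nabla\times X=X$ and $\nabla\theta\times X=0$. If $\nabla\theta\ne0$ somewhere, then locally $X=f\nabla\theta$, so that $|X|^2=X\cdot\nabla\times X=0$, which is absurd. Hence $\theta$ is constant. The same argument applies to $U_-$, and by analyticity $U_\pm=e^{i\theta_\pm}X_\pm$ in the whole ball, with $X_\pm$ real and $\theta_\pm$ constant.

We are done unless $X_+\not\equiv0$, $X_-\not\equiv0$ and $\sin(\theta_+-\theta_-)\ne0$. In that case $X_+\times X_-=0$, because $U_++U_-$ is nowhere elliptic. Thus $X_-=fX_+\ne0$ on some open set, and there
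$$
-|X_-|^2=X_-\cdot\nabla\times X_-=f^2\,X_+\cdot\nabla\times X_+=f^2|X_+|^2 .
$$
This is a contradiction.
\end{proof}

\begin{theorem}{\rm(Exact cloaking)}\label{thm:cloak}
Let $\omega>0$ and $\eta>0$, and let $\Omega_0$ and $\Omega$ be open balls with $\overline{\Omega_0}\subset\Omega$. Let $(E^{in},H^{in})$ be any solution of the vacuum Maxwell equations in $\Omega$ at frequency $\omega$. There are a medium and a smooth solution $(E,H)$ of \eqref{maxwell} in $\Omega$ such that
\begin{itemize}
\item[(i)] $M-I$ has compact support in $\Omega\setminus\overline{\Omega_0}$, and the chirality is at most $\eta$;
\item[(ii)] $(E,H)=(E^{in},H^{in})$ outside a compact subset of $\Omega$;
\item[(iii)] $(E,H)=0$ in a neighborhood of $\overline{\Omega_0}$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\eta\le1$ and $U^{in}\ne0$. Suppose first that $U^{in}$ is real, and pick a point where one of its halves, say $U^{in}_+$, is nonzero. There is a real vacuum solution $U'$ such that $U'_+$ is not parallel to $U^{in}_+$ at this point; a rotated real part of a circularly polarized plane wave will do. It then suffices to treat $U^{in}+iU'$ and to take the real part of the result. By Lemma \ref{lem:dich}, we may therefore assume that $q_+U^{in}_++q_-U^{in}_-$ is elliptic at some $x_0\in\Omega$, for some $q\in\R^2$.

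\medskip\noindent\emph{Step 1: a small torus.} Let $p$ be a unit vector orthogonal to $q$, and set
$$
\cK_0=\Big\{(1-\theta)\,O^\top U^{in}(x_0)+\theta e^{i\varphi}\,p\otimes(i,-1,0):\ 0\le\theta\le1,\ \varphi\in\R,\ O\in SO(3)\Big\},
$$
where $O^\top$ acts on both halves. For an element of $\cK_0$, the combination with coefficients $q$ is elliptic if $\theta<1$, and the combination with coefficients $p$ is elliptic if $\theta=1$. Thus $\cK_0$ has a compact neighborhood $\cK\subset\cN$. Below, $C$ denotes constants that depend only on $\cK$.

Let $r_1=\beta r_2$, with $\beta$ and $r_2$ small, and translate the torus \eqref{torus} so that its center is $x_0$. Let $A_0$ and $U^0$ be the vacuum and $U^{in}$ pulled back to $[-\beta r_1,\beta r_1]\times\T$. By \eqref{jac},
$$
|A_0-I|\le C\beta,
$$
and $U^0$ is as close as we wish to $O(y)^\top U^{in}(x_0)$. The flux of $U^0$ is zero, since $S(U^{in})$ is divergence free in the solid torus. We fix $\beta$ and $r_2$. The symbols $O(\cdot)$ and $o(1)$ now refer to $\lambda\to\infty$, with $\lambda r_1\in\Z$.

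\medskip\noindent\emph{Step 2: from the incident wave to a growing mode.} Let $s=s(\lambda)$ and
$$
W=\lambda^{-1}W_{\lambda,p}[-s]=e^{st+i\lambda y_1}P,\qquad P=p\otimes(i,-1,0)+O(\lambda^{-1}),
$$
where the vector $P$ is constant. Put $L=\lambda^{-1/2}$. Let $\chi_0(t)$ be a cutoff at scale $L$, equal to $1$ for $t\le L$ and to $0$ for $t\ge2L$, and let $\chi_1(t)=\chi_0(-t)$. Define
$$
G=\chi_0U^0+\chi_1W,\qquad A=I+\chi_0(A_0-I),\qquad w=1+e^{st}.
$$
Then $(A,G)=(A_0,U^0)$ for $t\le-2L$, and $(A,G)=(I,W)$ for $t\ge2L$. The ratio $1/w$ is exponentially small where $\chi_0\ne1$, and $e^{st}/w$ is exponentially small where $\chi_1\ne1$. For large $\lambda$, it follows that $G/w\in\cK$ and $|\nabla G|\le C\lambda w$.

The residual is supported in $|t|\le2L$ and has the form
$$
R=-\chi_0\chi_1(A_0-I)W+R_1 .
$$
Here $R_1$ consists of terms linear in $U^0$ supported in $t\ge L$, and a term linear in $W$ supported in $t\le-L$. Hence $R_1$ and its first derivatives are $O(e^{-\sqrt\lambda/4})\,w$. In particular, $|R|\le(C\beta+o(1))\,w$. Since $\overline W\cdot(A_0-I)W$ is real,
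$$
h=\im(\overline G\cdot R)=e^{st}\im\big(g\,e^{i\lambda y_1}\big)+\im(\overline G\cdot R_1),\qquad
g=-\chi_0^2\chi_1\,\overline{U^0}\cdot(A_0-I)P .
$$
We have $|g|\le C\beta$. The $y$-derivatives of $g$ are $O(1)$, and one further $t$-derivative costs a factor $O(\lambda^{1/2})$.

We solve \eqref{divV} in two stages. First set
$$
V_1=e^{st}\im\Big[\Big(\frac{g}{i\lambda}-\frac{\p_{y_1}g}{(i\lambda)^2}\Big)e^{i\lambda y_1}\Big]e_1 .
$$
The remainder $h_2=h-\nabla\cdot V_1$ satisfies $|h_2|=O(\lambda^{-2})w^2$ and $|\nabla h_2|=O(\lambda^{-1})w^2$. Let $\langle h_2\rangle(t)$ be its mean over $\T$, which is also the mean of $h$, and set
$$
V=V_1+\nabla_y\Delta_y^{-1}\big(h_2-\langle h_2\rangle\big)+e_t\int_{-2L}^t\langle h_2\rangle .
$$
Then $\nabla\cdot V=h$. The last integral vanishes for $t\ge2L$, because $h=-\nabla\cdot S(G)$ and both $U^0$ and $W$ have zero flux. Thus $V$ is supported in $|t|\le2L$. Since $w$ is increasing and $e^{st}\le w^2$, we get
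$$
|V|\le(C\beta+o(1))\,\frac{w^2}{\lambda},\qquad|\nabla V|\le(C\beta+o(1))\,w^2 .
$$
We now apply \eqref{repair}. By \eqref{C1}, we have $|\Psi|+|\nabla\Psi|\le(C\beta+o(1))\,w$, and therefore $|\widetilde A-I|\le C\beta+o(1)$. If $\beta$ was chosen small enough and $\lambda$ is large, this is at most $\eta/2$. We have obtained an exact solution that equals $U^0$ for $t\le-2L$ and $W$ for $t\ge2L$.

\medskip\noindent\emph{Step 3: stopping the mode.} We take $\lambda$ so large that Proposition \ref{prop:stop} also applies on $\T$, with $\eta/2$ in place of $\eta$. Beyond $t=2L$, continue $W$ as $\lambda^{-1}W_{\lambda,p}[\sigma]$, where $\sigma$ increases from $-s$ to $s$. In \eqref{defn} we have $n\ge\lambda^2-s^2=1$, so this layer is an achiral medium. At its end the solution is a decaying vacuum mode, and we append the solution of Proposition \ref{prop:stop}.

We now have a medium and a smooth solution on $[-\beta r_1,\infty)\times\T$. They equal $(A_0,U^0)$ for $t\le-2L$, the solution vanishes for large $t$, and the chirality is at most $\eta$.

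\medskip\noindent\emph{Step 4: back to $\R^3$.} Let $\tau$ be an increasing diffeomorphism of $[-\beta r_1,\infty)$ onto $[-\beta r_1,r_1/2)$, with $\tau(t)=t$ for $t\le0$. Push forward by $(t,y)\mapsto x_0+\Phi(\tau(t),y)$. Near the outer boundary of the image we recover the vacuum and $U^{in}$, and we extend by these outside. Near the inner boundary the solution vanishes. We extend it by zero inside, and we join the medium to the vacuum there by a cutoff.

The solution now vanishes in a small ball contained in $\Omega$. Choose a diffeomorphism of $\R^3$ that is the identity outside a compact subset of $\Omega$ and maps this ball onto a ball containing $\overline{\Omega_0}$. Push forward once more, and use a cutoff to make the medium equal to the vacuum near $\overline{\Omega_0}$, where the solution vanishes. All these operations preserve \eqref{weak}.
\end{proof}

\begin{rmk}
Suppose that the incident wave is defined in all of $\R^3$, and place any passive object in $\Omega_0$. By (iii), the field $(E,H)$, extended by the incident wave, still solves the scattering problem. The difference between it and any other solution is outgoing and carries no power to infinity. By Rellich's lemma, this difference vanishes outside $\Omega$. The scattered field is therefore exactly zero outside $\Omega$, whatever the object.
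\end{rmk}

\begin{rmk}
By the unique continuation theorem of \cite{NW}, neither Theorem \ref{thm:trap} nor Theorem \ref{thm:cloak} (for a nonzero incident wave) can hold with $\kappa=0$, even for Lipschitz continuous anisotropic $\epsilon$ and $\mu$. In Theorem \ref{thm:cloak} only the chirality is small, in the relative sense \eqref{weak}. The tensors $\epsilon$ and $\mu$ are smooth and positive definite, but they may be far from the identity.
\end{rmk}

\section{Concluding remarks}

We have shown that unique continuation for the time-harmonic Maxwell equations can be destroyed by an arbitrarily weak smooth chirality. A smooth, lossless, reciprocal and positive definite body can confine light perfectly, a smooth crystal can have a flat band, and a smooth shell can hide any object from a prescribed wave exactly. For homogenized models of anisotropic chiral media, uniqueness therefore cannot be inferred from smoothness and positivity alone.

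These are existence results at one frequency. The cloak depends on the incident wave, the fields inside its shell may be very large, and the weak body of Theorem \ref{thm:trap} is many wavelengths wide. We make no claim about stability under perturbations of the medium, or about bandwidth; for limits on broadband passive cloaking, see \cite{CMW}. It remains to be seen how many independent incident waves one smooth shell can exclude exactly.

\appendix

\section{Explicit computation of the modes near the branch point}\label{app:modes}

Let $A=A(t)$, $\lambda=|\xi|\ge1$ and $e=\xi/\lambda$. Decompose the amplitudes of $U_+$ and $U_-$ in the positively oriented frame $(e_t,e,e_t\times e)$. Collect the corresponding components into three vectors $v_0,v_1,v_2\in\C^2$, and write $Z_0,Z_1,Z_2\in\C^2$ for those of $AU$. With $\Sigma=\diag(1,-1)$, equation \eqref{main} reads
$$
i\lambda\Sigma v_2=Z_0,\qquad-\Sigma v_2'=Z_1,\qquad\Sigma(v_1'-i\lambda v_0)=Z_2 .
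$$
Take $Y=(v_1,f)\in\C^4$ as the unknown, where $f=Z_0$. Then $v_2=\Sigma f/(i\lambda)$. The relation $Z_0=f$ determines $v_0$, since the block of $A$ that sends $v_0$ to $Z_0$ is positive definite. In particular, $|U|$ and $|Y|$ are comparable. The remaining equations are $v_1'=i\lambda v_0+\Sigma Z_2$ and $f'=-i\lambda Z_1$. They form a linear system
\begin{equation}\label{ode}
Y'=\big(\lambda L_0(t)+L_1(t)\big)Y,
\end{equation}
which is equivalent to \eqref{main} for modes. The matrix $L_0$ is obtained by dropping $v_2$ and $\Sigma Z_2$. Both $L_0$ and $L_1$ are bounded, with all their $t$-derivatives, uniformly in $\xi$. The flux is
\begin{equation}\label{fluxY}
S\cdot e_t=\im(\overline{v_1}\cdot\Sigma v_2)=-\lambda^{-1}\re(\overline{v_1}\cdot f).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:fast}]
Let $A=A_*$, and set
$$
\Pi=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Theta=\diag\big((1+t)^2,(1-t)^2\big).
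$$
Then
$$
L_0(v_1,f)=\big(iv_0,\ -i(\nu\Pi v_0+\Theta v_1)\big),\qquad\mbox{where }v_0=f-\nu\Pi v_1 .
$$
The equation $L_0Y=-\sigma Y$ is equivalent to
$$
v_0=i\sigma v_1,\qquad f=(i\sigma+\nu\Pi)v_1,\qquad(\sigma^2-\Theta-2i\sigma\nu\Pi)\,v_1=0 .
$$
The determinant of the last matrix is
$$
\big(\sigma^2-(1+t)^2\big)\big(\sigma^2-(1-t)^2\big)+4\nu^2\sigma^2=\sigma^4-2(1+t^2-2\nu^2)\sigma^2+(1-t^2)^2 .
$$
Put $d=\sqrt{t^2-\nu^2}$, which is comparable to $\sqrt\delta$ on the interval considered. The roots are
$$
\sigma_1=\sqrt{1-\nu^2}+d,\qquad\sigma_2=\sqrt{1-\nu^2}-d,\qquad\sigma_3=-\sigma_2,\qquad\sigma_4=-\sigma_1,
$$
in agreement with \eqref{rates}. They are real, distinct, and bounded away from zero. For each root, an eigenvector $Y_k$ is given by
\begin{equation}\label{eigvec}
v_1=\big(2i\sigma_k\nu,\ \sigma_k^2-(1+t)^2\big),\qquad f=(i\sigma_k+\nu\Pi)v_1 .
\end{equation}
Its norm is bounded above and below, and $|Y_k'|\le C/d$. The spectral projections $\prod_{l\ne k}(L_0+\sigma_l)/(\sigma_l-\sigma_k)$ have norm at most $C/d$. Hence the matrix $X=[Y_1,\dots,Y_4]$ satisfies $|X|\le C$ and $|X^{-1}|+|X'|\le C\delta^{-1/2}$. In the variable $z=X^{-1}Y$, the system \eqref{ode} becomes
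$$
z'=-\lambda\diag(\sigma_1,\dots,\sigma_4)\,z+L_2z,\qquad|L_2|\le C/\delta .
$$

Solve this system backwards from the right endpoint, with $z=(1,0,0,0)$ there. In \eqref{eigvec}, the first entry of $v_1$ is imaginary and the second is real. Thus $\re(\overline{v_1}\cdot f)=0$ at the right endpoint, and the mode has zero flux by \eqref{fluxY}.

Write $\hat z=(z_2,z_3,z_4)$. At a point where $|\hat z|=\lambda^{-1/2}|z_1|$, we have
$$
\frac{d}{dt}\log\frac{|\hat z|}{|z_1|}\ge\lambda(\sigma_1-\sigma_2)-\frac{C\lambda^{1/2}}{\delta}\ge c\lambda\sqrt\delta-\frac{C\lambda^{1/2}}{\delta}.
$$
This is positive for large $\lambda$, because $\lambda^{1/2}\delta^{3/2}\ge\lambda^{1/8}$. The inequality $|\hat z|\le\lambda^{-1/2}|z_1|$ is therefore preserved as $t$ decreases, and $z_1$ never vanishes. With $w=|z_1|$, the equation for $z_1$ gives \eqref{logw}.

Moreover, $Y=z_1Y_1+O(\lambda^{-1/2})\,w$. In the frame above, this gives
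$$
\frac{U_+}{w}=e^{i\varphi}\,2\sigma_1\nu\,(i\sigma_1,1,0)+O(\lambda^{-1/2})
$$
for some real $\varphi$. The leading term is elliptic, uniformly in the parameters. Hence $U/w$ lies in a fixed compact subset of $\cN$. The bounds on the derivatives follow by differentiating \eqref{ode}.
\end{proof}

\section{Unique continuation for isotropic chirality}\label{app:ucp}

We show that the phenomena above cannot occur when $\mu$ and $\kappa$ are scalars. Positivity of $M$ is not needed for this. The statement therefore covers smooth, nondegenerate, isotropic double-negative media of the kind considered in \cite{AWY}.

\begin{prop}\label{prop:ucp}
In a connected open set, let $\mu$ and $\kappa$ be smooth real scalars with $\mu\ne0$. Let $\epsilon$ be smooth, real and symmetric, and suppose that $\epsilon_1=\epsilon-\kappa^2\mu^{-1}I$ is positive definite or negative definite. A solution of \eqref{maxwell} in $L^2_{\rm loc}$ that vanishes in a nonempty open subset vanishes identically.
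\end{prop}

\begin{proof}
Set $F=iH+(\kappa/\mu)E$. Then \eqref{maxwell} gives
\begin{align*}
\nabla\times E&=\omega\mu F,&\nabla\cdot(\epsilon_1E)&=-\mu F\cdot\nabla(\kappa/\mu),\\
\nabla\times F&=\omega(\epsilon_1E+2\kappa F)+\nabla(\kappa/\mu)\times E,&\nabla\cdot(\mu F)&=0 .
\end{align*}
These are two elliptic div--curl systems, coupled only through terms of order zero. Hence $E$ and $F$ are smooth. Differentiate the divergence equations, and use the curl equations to interchange indices. We find that, locally,
\begin{equation}\label{ineq}
\Big|\sum_{i,j}(\epsilon_1)_{ij}\p_i\p_jE\Big|+|\Delta F|\le C\big(|E|+|F|+|\nabla E|+|\nabla F|\big).
\end{equation}

We recall the following Carleman estimate \cite[Chapter VIII]{Hor1}. Let $P$ be a second-order elliptic operator with smooth real coefficients, and let $\psi$ be smooth with $\nabla\psi(x_0)\ne0$. For every sufficiently large $K$, the weight $\phi=e^{K\psi}$ satisfies
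$$
\tau^3\|e^{\tau\phi}u\|_{L^2}^2+\tau\|e^{\tau\phi}\nabla u\|_{L^2}^2\le C\|e^{\tau\phi}Pu\|_{L^2}^2
$$
for all large $\tau$ and all smooth $u$ supported near $x_0$. One value of $K$ serves for both operators in \eqref{ineq}.

If the support of $(E,F)$ were neither empty nor the whole set, some open ball in its complement would touch it at a point $x_0$. Choose $\psi$ so that its restriction to the support has a strict local maximum at $x_0$. Apply the estimate to the six components of $(E,F)$, multiplied by a cutoff near $x_0$, and add the results. The right-hand side of \eqref{ineq} is absorbed for large $\tau$. The terms containing derivatives of the cutoff are supported where $\phi\le\phi(x_0)-c$. Letting $\tau\to\infty$ shows that $(E,F)$ vanishes near $x_0$, which is a contradiction.
\end{proof}

\end{document}
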